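# A short proof of the central limit theorem for spectral statistics of Spearman's rank correlation matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_n$ be Spearman's rank correlation matrix of $p$ independent continuous variables, each observed $n$ times, and let $n/p\to c\in(0,\infty)$. Bao, Lin, Pan and Zhou proved that the traces $\operatorname{tr}S_n^k$ have jointly Gaussian fluctuations, and they found the limiting covariances and the means up to $o(1)$. We give a short proof of their theorem, including both formulae, that uses no result from random matrix theory. A determinant identity expresses $\operatorname{tr}S_n^k$ exactly through sums over cyclically reduced words in centered rank-one projections. The joint moments of these sums follow from the classical CLT for a *fixed* number of rank correlation coefficients. One count then gives the normality, the mean and the covariance together.

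*AMS subject classifications.* Primary 15B52; secondary 60F05, 62H10.

*Key words and phrases.* Spearman's rank correlation matrix, linear spectral statistics, central limit theorem, Ihara–Bass identity, method of moments.

## 1. Introduction

### 1.1. Matrix model

Let $(Q_1,\dots,Q_n)$ be a uniformly random permutation of $\{1,\dots,n\}$, where $n\ge2$, and put

$$
\mathbf Z=(Z_1,\dots,Z_n),\qquad Z_j=\sqrt{\frac{12}{n^2-1}}\Bigl(Q_j-\frac{n+1}2\Bigr).
$$

Take independent copies $\mathbf Z_1,\mathbf Z_2,\dots$ of $\mathbf Z$, and let $X$ be the $p\times n$ matrix with rows $p^{-1/2}\mathbf Z_i$, $i\le p$. *Spearman's rank correlation matrix* is $S_n=XX^*$.

We will use a geometric form of this model. Since $\sum_jZ_j=0$ and $\sum_jZ_j^2=n$, the columns $u_i=n^{-1/2}\mathbf Z_i^*$ are unit vectors in the hyperplane $\mathcal H$ orthogonal to $\mathbf 1=(1,\dots,1)^*$. We regard the projections $P_i=u_iu_i^*$ as operators on $\mathcal H$ and set

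$$
d=\dim\mathcal H=n-1,\qquad y=\frac dp,\qquad M=y\sum_{i=1}^pP_i .
$$

By exchangeability, $\mathbb Eu_iu_i^*$ is a linear combination of the identity and $\mathbf 1\mathbf 1^*$, so it acts on $\mathcal H$ as a scalar. Its trace is one. Also, $S_n$ is $n/p$ times the Gram matrix of $u_1,\dots,u_p$. Hence

$$
\mathbb EP_i=\frac Id,\qquad \operatorname{tr}S_n^k=\Bigl(\frac nd\Bigr)^k\operatorname{tr}M^k\quad(k\ge1).\tag{1.1}
$$

### 1.2. Motivation from nonparametric statistics

Suppose that $n$ i.i.d. observations of a $p$-dimensional vector with continuous marginals are used to test the hypothesis $\mathbf H_0$ that its components are independent. Under $\mathbf H_0$, ranking the observations of each component produces $p$ independent uniform permutations, and $\langle u_i,u_j\rangle$ is Spearman's coefficient of components $i$ and $j$. Every statistic built from $S_n$ is therefore distribution-free, even for heavy-tailed data.

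For this matrix, Bai and Zhou [3] obtained the Marchenko–Pastur law, and Zhou [21] treated the largest off-diagonal entry. The CLT for $\operatorname{tr}S_n^k$ is due to Bao, Lin, Pan and Zhou [4]. They start from the cumulant expansion of Anderson and Zeitouni [1] and estimate sums of joint cumulants of all orders of the dependent variables $Z_j$. They then identify the mean and covariance by two comparisons with sample covariance matrices, using the CLTs of [2, 15].

Chen and Wang [8] gave a second proof, by the Stieltjes transform method of Bai and Silverstein [2]. It requires covariance formulae and concentration inequalities for quadratic forms in $\mathbf Z$. It also covers analytic test functions, which are not considered in [4] or here. Yin and Zhou [20] recently proved a general CLT under hypotheses on quadratic forms and on the location of the spectrum. Our purpose is to show that the theorem of [4] can be reached without any of these estimates.

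### 1.3. Main result

Write $\theta=(1-c)/c$. The following is Theorem 1.1 of [4].

**Theorem 1.1.** *Let $n$ and $p=p(n)$ tend to infinity with $n/p\to c\in(0,\infty)$. Then*

$$
\{\operatorname{tr}S_n^k-\mathbb E\operatorname{tr}S_n^k\}_{k=2}^\infty\Longrightarrow\{G_k\}_{k=2}^\infty,
$$

*where $\{G_k\}$ is a centered Gaussian process with*

$$
\begin{aligned}
\operatorname{Cov}(G_{k_1},G_{k_2})
={}&2c^{k_1+k_2}\sum_{j_1=0}^{k_1-1}\sum_{j_2=0}^{k_2}\binom{k_1}{j_1}\binom{k_2}{j_2}\theta^{j_1+j_2}
\sum_{l=1}^{k_1-j_1}l\binom{2k_1-1-j_1-l}{k_1-1}\binom{2k_2-1-j_2+l}{k_2-1}\\
&-2c^{k_1+k_2+1}\sum_{j_1=0}^{k_1}\sum_{j_2=0}^{k_2}\binom{k_1}{j_1}\binom{k_2}{j_2}\theta^{j_1+j_2}\binom{2k_1-j_1}{k_1-1}\binom{2k_2-j_2}{k_2-1}.
\end{aligned}\tag{1.2}
$$

*For each fixed $k$, the mean satisfies*

$$
\begin{aligned}
\mathbb E\operatorname{tr}S_n^k={}&\frac{n^k}{(n-1)^{k-1}}\sum_{j=0}^{k-1}\frac1{j+1}\binom kj\binom{k-1}j\Bigl(\frac{n-1}p\Bigr)^j-\frac12\sum_{j=0}^k\binom kj^2c^j\\
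&+2c^{1+k}\sum_{j=0}^k\binom kj\theta^j\left[\binom{2k-j}{k-1}-\binom{2k+1-j}{k-1}\right]\\
&+\frac14\bigl[(1-\sqrt c)^{2k}+(1+\sqrt c)^{2k}\bigr]+o(1).
\end{aligned}\tag{1.3}
$$

**Remark 1.2.** The proof also gives convergence of all joint moments. It uses only three facts: the $u_i$ are i.i.d. unit vectors, $\mathbb EP_i=I/d$, and the conclusion of Lemma 3.1 below holds. So $\operatorname{tr}M^k$ has the same asymptotics in every real model with these properties. This explains why $\mathbb EZ_1^4$ is absent from (1.2) and (1.3).

### 1.4. Methodologies of the proof

Call a word $\mathbf i=(i_1,\dots,i_l)$ of length $l\ge2$ *reduced* if $i_1\ne i_2,\ i_2\ne i_3,\ \dots,\ i_l\ne i_1$. Define

$$
A_i=\sqrt d\Bigl(P_i-\frac Id\Bigr),\qquad
T_{\mathbf i}=\operatorname{tr}(A_{i_1}\cdots A_{i_l}),\qquad
N_l=p^{-l/2}\sum_{\mathbf i\in[p]^l\text{ reduced}}T_{\mathbf i}.\tag{1.4}
$$

The proof has two steps. The first is algebraic: $\operatorname{tr}M^k$ is an explicit affine function of $N_2,\dots,N_k$, with no error term (Proposition 4.1). The second shows that the $N_l$ are asymptotically independent Gaussian variables (Proposition 5.1).

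The second step is short because $T_{\mathbf i}$ is asymptotically a polynomial in finitely many normalized Spearman coefficients, and these are asymptotically independent and normal. Centering and the factor $p^{-l/2}$ then leave only families of words in which every letter occurs exactly twice. By parity, such words must run along doubled cycles, which can be listed at once. We never expand a trace in the dependent coordinates $Z_j$.

Several ingredients have a history. Shifted Chebyshev polynomials diagonalize the fluctuations of Wishart matrices, as shown by Cabanal-Duvillard [7] and by Kusalik, Mingo and Speicher [12]; the $N_l$ play the role of their traces. Sodin [18] and Feldheim and Sodin [9] used the link between such polynomials and nonbacktracking walks for random matrices. Formula (4.2) is a weighted Ihara–Bass identity [5, 19]; see Bordenave and Collins [6] for matrix weights. Traces of cyclically alternating centered products are the basic objects of second order freeness [14, 16]. Heiny and Mikosch [11] exploited the unit length of the rows in moment computations for Pearson's matrix. The coupling in Section 3 goes back to Hájek [10]. What we add is the use of the words (1.4) to deduce the high dimensional theorem from the fixed dimensional one.

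### 1.5. Organization and notation

Section 2 records a consequence for testing and is not used later. Section 3 contains the fixed dimensional CLT. Sections 4 and 5 carry out the two steps above, and Section 6 deduces Theorem 1.1.

We write $[m]=\{1,\dots,m\}$ and $\#D$ for the size of a set $D$. The coefficient of $w^j$ in the Laurent expansion of $f$ at $0$ is $[w^j]f$. We take $0^0=1$ and $\binom ab=0$ for $b<0$. Weak convergence of sequences refers to the product topology, so it means convergence of the finite dimensional distributions. Finally,

$$
\mu_l=\begin{cases}1,&l\ge4\text{ and }l\text{ is even},\\0,&\text{otherwise.}\end{cases}
$$

## 2. Application on independence test

The equations (4.1) below form an invertible triangular system. Thus $N_2,\dots,N_k$ can be computed from $\operatorname{tr}S_n^2,\dots,\operatorname{tr}S_n^k$ without summing over words. The first of them,

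$$
N_2=\frac2p\sum_{i<j}\bigl(d\langle u_i,u_j\rangle^2-1\bigr),
$$

is a rank version of Schott's statistic [17], of the kind studied by Leung and Drton [13]. By Proposition 5.1, under $\mathbf H_0$ and for fixed $k\ge2$,

$$
\sum_{l=2}^k\frac{(N_l-\mu_l)^2}{2l}\Longrightarrow\chi^2_{k-1}\qquad\text{as }\min(n,p)\to\infty .
$$

This gives a distribution-free test whose asymptotic level is correct at any relative growth of $n$ and $p$.

## 3. Preliminaries and tools

For $a\ne b$, put $\gamma_{ab}=\sqrt d\,\langle u_a,u_b\rangle$. Let $g_{ab}=g_{ba}$, $a<b$, be independent $N(0,1)$ variables. The next lemma is classical, and we include its proof.

**Lemma 3.1.** *For fixed $m$, we have $(\gamma_{ab})_{a<b\le m}\Rightarrow(g_{ab})_{a<b\le m}$ as $n\to\infty$, and $\sup_n\mathbb E|\gamma_{12}|^q<\infty$ for every $q\geq 1$. Consequently, $\mathbb EF(\gamma)\to\mathbb EF(g)$ for every fixed polynomial $F$.*

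*Proof.* Let $Y_{aj}$ be i.i.d. uniform on $[-\sqrt3,\sqrt3]$, and construct $\mathbf Z_a=(Z_{a1},\dots,Z_{an})$ from the ranks of $Y_{a1},\dots,Y_{an}$. Put

$$
\eta_{ab}=n^{-1/2}\sum_{j=1}^nY_{aj}Y_{bj}.
$$

The vector $(\eta_{ab})_{a<b\le m}$ is a normalized sum of bounded, centered i.i.d. vectors with identity covariance. It therefore converges in law to $(g_{ab})$, and each of its moments is bounded in $n$.

Let $\mathcal R$ be the $\sigma$-field generated by all the ranks. In each row, the order statistics are independent of the ranks, and the $r$th one has mean $\sqrt{12}\,(\frac r{n+1}-\frac12)$. Hence $\mathbb E[Y_{aj}\mid\mathcal R]=\sqrt{(n-1)/(n+1)}\,Z_{aj}$. Different rows remain independent given $\mathcal R$, so

$$
\mathbb E[\eta_{ab}\mid\mathcal R]=\kappa_n\gamma_{ab},\qquad\kappa_n=\frac{\sqrt{n(n-1)}}{n+1}\to1 .
$$

Jensen's inequality now bounds the moments of $\gamma_{ab}$. By (1.1), $\mathbb E\gamma_{ab}^2=d\,\mathbb E\operatorname{tr}(P_aP_b)=1$. Therefore $\mathbb E(\eta_{ab}-\kappa_n\gamma_{ab})^2=1-\kappa_n^2\to0$, which gives the convergence in law. The last assertion follows by uniform integrability. $\square$

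We also use Wick's formula and the method of moments, in the following form. For jointly Gaussian $\xi_1,\dots,\xi_r$,

$$
\mathbb E\,\xi_1\cdots\xi_r=\sum_\sigma\prod_{\{s\}\in\sigma}\mathbb E\xi_s\prod_{\{s,t\}\in\sigma}\operatorname{Cov}(\xi_s,\xi_t),\tag{3.1}
$$

where $\sigma$ runs over the partitions of $[r]$ into singletons and pairs. Convergence of all joint moments to those of a Gaussian vector implies convergence in law.

## 4. An exact expansion of the traces

The result of this section holds for every realization of $u_1,\dots,u_p$. Let

$$
\psi(w)=\frac{(1+w)(1+yw)}{1+w/p}.
$$

**Proposition 4.1.** *For every $k\ge1$,*

$$
\operatorname{tr}M^k=\frac dk\,[w^{k-1}]\psi(w)^k+\sum_{l=2}^ka_{k,l}N_l,
\qquad a_{k,l}=y^{l/2}\,[w^{k-l}]\frac{\psi(w)^k}{(1+w/p)^{l+1}}.\tag{4.1}
$$

*Proof.* Put $C_i=yP_i-I/p=\sqrt{y/p}\,A_i$. Let $B$ be the operator on $\mathcal H^p$ with blocks $B_{ij}=C_i$ for $i\ne j$ and $B_{ii}=0$. Then $\operatorname{tr}B=0$, and $\operatorname{tr}B^l=y^{l/2}N_l$ for $l\ge2$.

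We have $I-zB=\operatorname{diag}(I+zC_i)-zCJ$, where $C$ is the block column of the $C_i$ and $J=(I,\dots,I)$. For small $z$, the rule $\det(I-UV)=\det(I-VU)$ gives

$$
\det(I-zB)=\det\Bigl(I-\sum_{i=1}^p(I+zC_i)^{-1}zC_i\Bigr)\prod_{i=1}^p\det(I+zC_i).\tag{4.2}
$$

Substitute $z=w/(1+w/p)$. Since $P_i^2=P_i$,

$$
I+zC_i=\frac{I+ywP_i}{1+w/p},\qquad
(I+zC_i)^{-1}zC_i=-\frac wp\,I+\frac{w(1+w/p)}{1+yw}\,yP_i .
$$

Set $\zeta=w/\psi(w)$. As $P_i$ has rank one, (4.2) becomes

$$
\det(I-zB)=\det(I-\zeta M)\,\frac{(1+w)^d(1+yw)^p}{(1+w/p)^{pd}}.
$$

Take logarithmic derivatives in $w$ near $0$. Using $py=d$, we get

$$
\sum_{j\ge1}(\operatorname{tr}M^j)\,\zeta^{j-1}\zeta'
=d\Bigl(\frac1{1+w}+\frac1{1+yw}-\frac1{1+w/p}\Bigr)
+\sum_{l\ge2}y^{l/2}N_l\frac{w^{l-1}}{(1+w/p)^{l+1}}.
$$

Multiply by $\zeta^{-k}=\psi^k/w^k$ and take residues at $w=0$. Since $\zeta$ is a local coordinate, the left side gives $\operatorname{tr}M^k$. The last sum gives $\sum_{l=2}^ka_{k,l}N_l$. The expression in large parentheses equals $1-w\psi'/\psi$, so the remaining term gives

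$$
d\,[w^{k-1}]\Bigl(\psi^k-\frac wk(\psi^k)'\Bigr)=d\Bigl(1-\frac{k-1}k\Bigr)[w^{k-1}]\psi^k=\frac dk[w^{k-1}]\psi^k.\qquad\square
$$

## 5. Joint moments of the reduced sums

**Proposition 5.1.** *As $\min(n,p)\to\infty$, the variables $N_l$, $l\ge2$, converge jointly, in law and in all moments, to independent Gaussian variables with means $\mu_l$ and variances $2l$.*

### 5.1. The trace of one word

Positions in a word of length $l$ are read modulo $l$. The word has $l$ *steps*, and step $t$ joins the letters $i_t$ and $i_{t+1}$. Position $t$ is a *turn* if $i_{t-1}=i_{t+1}$.

To each reduced word we attach a polynomial. For length two, let $F_{(a,b)}(g)=g_{ab}^2-1$. For $l\ge3$, let

$$
F_{\mathbf i}(g)=\sum_D(-1)^{\#D}\prod_{t:\ t\notin D,\ t+1\notin D}g_{i_ti_{t+1}},\tag{5.1}
$$

where $D$ runs over all sets of pairwise nonadjacent turns, including the empty set. Thus putting a turn in $D$ replaces the factor $g_{ab}^2$ from its two steps by $-1$. For example,

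$$
F_{(1,2,3)}=g_{12}g_{23}g_{31},\qquad F_{(1,2,1,2)}=g_{12}^4-4g_{12}^2+2.
$$

**Lemma 5.2.** *For fixed reduced words $\mathbf i^1,\dots,\mathbf i^r$,*

$$
\lim_{n\to\infty}\mathbb E\prod_{s=1}^rT_{\mathbf i^s}=\mathbb E\prod_{s=1}^rF_{\mathbf i^s}(g).
$$

*Proof.* By Lemma 3.1 and Hölder's inequality, it suffices to show that $T_{\mathbf i}-F_{\mathbf i}(\gamma)\to0$ in every $L^q$, $q<\infty$. For length two, $T_{(a,b)}=\gamma_{ab}^2-1$ exactly.

For $l\ge3$, write $A_i=d^{1/2}P_i-d^{-1/2}I$ and expand $T_{\mathbf i}$. Let $D$ be the set of positions at which the scalar summand is chosen. If $D$ contains all positions, the term is $\pm d^{1-l/2}$, which tends to zero.

Otherwise, each position $t\notin D$ is followed by $m_t\ge0$ positions of $D$ and then by a position $t'\notin D$, possibly $t$ itself. Since $P_i=u_iu_i^*$, the term equals

$$
\prod_{t\notin D}(-1)^{m_t}d^{(1-m_t)/2}\langle u_{i_t},u_{i_{t'}}\rangle .
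$$

The factor indexed by $t$ is:

- $\gamma_{i_ti_{t+1}}$, if $m_t=0$;
- $-1$, if $m_t=1$ and $t+1$ is a turn;
- $-d^{-1/2}\gamma_{i_ti_{t'}}$, if $m_t=1$ and $t+1$ is not a turn;
- at most $d^{-1/2}$ in modulus, if $m_t\ge2$.

By Lemma 3.1, a term containing a factor of either of the last two kinds tends to zero in every $L^q$. The other terms add up to $F_{\mathbf i}(\gamma)$. $\square$

### 5.2. Reduction to connected matchings

Fix $l_1,\dots,l_r\ge2$ and let $L=l_1+\dots+l_r$. An $r$-tuple of reduced words of these lengths determines a partition $\pi$ of its $L$ positions, in which two positions share a block when they carry the same letter. No block contains adjacent positions of a word; we call such partitions *admissible*.

For each admissible $\pi$, choose a representative tuple $\mathbf i^1(\pi),\dots,\mathbf i^r(\pi)$ with letters in $[\#\pi]$. Since the $u_i$ are i.i.d.,

$$
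\mathbb E\,N_{l_1}\cdots N_{l_r}=\sum_{\pi\text{ admissible}}\frac{p(p-1)\cdots(p-\#\pi+1)}{p^{L/2}}\;\mathbb E\prod_{s=1}^rT_{\mathbf i^s(\pi)}.
$$

If a letter $a$ occurs only once, the product is linear in $A_a$. This operator is independent of the others and has mean zero by (1.1), so the expectation vanishes. We may therefore assume that $\pi$ has no singleton, and then $\#\pi\le L/2$.

For such $\pi$, the fraction depends only on $p$. It tends to $1$ if $\pi$ is a perfect matching and to $0$ otherwise. The expectation depends only on $n$ and converges by Lemma 5.2. Thus

$$
\mathbb E\,N_{l_1}\cdots N_{l_r}\longrightarrow\sum_\pi\omega(\pi),\qquad
\omega(\pi)=\mathbb E\prod_{s=1}^rF_{\mathbf i^s(\pi)}(g),\tag{5.2}
$$

where the sum is over admissible perfect matchings.

Let $\Gamma_\pi$ be the multigraph whose vertices are the letters, with one edge for each step of each word. It has no loops. It is $4$-regular, because each letter occurs twice. Let $K(l_1,\dots,l_r)$ be the sum of $\omega(\pi)$ over those $\pi$ in (5.2) for which $\Gamma_\pi$ is connected.

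Each word lies in one component of $\Gamma_\pi$, so the components induce a partition of $[r]$. Different components involve disjoint sets of the variables $g_{ab}$, so $\omega(\pi)$ factors over them. Hence (5.2) reads

$$
\mathbb E\,N_{l_1}\cdots N_{l_r}\longrightarrow\sum_{\sigma\text{ partition of }[r]}\ \prod_{V\in\sigma}K\bigl((l_s)_{s\in V}\bigr).\tag{5.3}
$$

### 5.3. Proof of Proposition 5.1

Comparing (5.3) with (3.1), we see that the proposition follows from the next lemma and the method of moments.

**Lemma 5.3.** *We have $K(l)=\mu_l$ and $K(l_1,l_2)=2l_1\mathbf 1_{\{l_1=l_2\}}$. For $r\ge3$, we have $K(l_1,\dots,l_r)=0$.*

*Proof.* Let $\Gamma_\pi$ be connected, and write $F=\prod_sF_{\mathbf i^s(\pi)}$. In every monomial of $F$, the exponent of $g_{ab}$ has the same parity as the number of edges joining $a$ and $b$. So $\omega(\pi)=0$ unless all edge multiplicities are even. In that case, halving them leaves a connected, loopless, $2$-regular multigraph. Thus $\Gamma_\pi$ is a cycle on $m=L/2\ge2$ vertices with every edge doubled.

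*Case $m=2$.* There are two letters $a,b$ and four positions. If $r=1$, the word is $(a,b,a,b)$, with weight $\mathbb E(g_{ab}^4-4g_{ab}^2+2)=1$. If $r=2$, both words have length two. There are then two matchings, each with weight $\mathbb E(g_{ab}^2-1)^2=2$. This gives $K(4)=1$ and $K(2,2)=4$.

*Case $m\ge3$, with a turn.* Suppose some word has a turn whose two steps join $a$ and $b$. These are the only two edges between $a$ and $b$. If the word has length two, its polynomial is $g_{ab}^2-1$. If it is longer, neither neighbor of the turn is a turn, since that would give a third edge between $a$ and $b$. The turn can then be put in $D$ or left out in (5.1), independently of all other choices.

In both situations, $F$ is $g_{ab}^2-1$ times a polynomial not involving $g_{ab}$. Hence $\omega(\pi)=0$.

*Case $m\ge3$, without turns.* Now $F$ is the product of $g_{ab}^2$ over the $m$ edges of the cycle, so $\omega(\pi)=1$. Each word travels around the cycle in a constant direction, and there are two laps in total. This leaves two possibilities:

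- $r=1$, $l_1=2m$, and $\pi$ matches position $t$ with $t+m$. There is one such matching.
- $r=2$, $l_1=l_2=m$, and $\pi$ matches position $t$ of the first word with position $t_0\pm t$ of the second, for a fixed $t_0$ and a fixed sign. There are $2m$ such matchings.

Thus $K(2m)=1$ and $K(m,m)=2m$ for all $m\ge2$, and every other value of $K$ is zero. $\square$

## 6. Mean and covariance functions

From now on $n/p\to c$, so that $y\to c$.

### 6.1. On the coefficients of the expansion

For $l\in\mathbb Z$, set

$$
b_{k,l}(t)=[w^{k-l}](1+w)^k(1+tw)^k,\qquad b_{k,l}=b_{k,l}(c).
$$

The Taylor coefficients in (4.1) are polynomials in $y$ and $1/p$, so $a_{k,l}\to c^{l/2}b_{k,l}$. By (1.1) and Propositions 4.1 and 5.1, the variables $\operatorname{tr}S_n^k-\mathbb E\operatorname{tr}S_n^k$ converge jointly, in law and in all moments, to

$$
G_k=\sum_{l=2}^k\sqrt{2l}\;c^{l/2}\,b_{k,l}\,\xi_l,\qquad\xi_2,\xi_3,\dots\text{ i.i.d. }N(0,1).\tag{6.1}
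$$

Next, take expectations in (4.1) and expand $(1+w/p)^{-k}=1-kw/p+O(p^{-2})$ coefficientwise. This gives

$$
\mathbb E\operatorname{tr}M^k=\frac dk\,b_{k,1}(y)-c\,b_{k,2}+\sum_{l\ge4\text{ even}}c^{l/2}b_{k,l}+o(1).\tag{6.2}
$$

We have now proved the CLT with explicit mean and covariance. It remains to put them in the forms (1.3) and (1.2).

Let $x=(1+w)(1+cw)/w$. Then $x^k=\sum_{l\in\mathbb Z}b_{k,l}w^{-l}$, and $x$ is invariant under $w\mapsto1/(cw)$. Also, $1+cw=c(\theta+1+w)$. These two observations give, respectively,

$$
b_{k,-l}=c^lb_{k,l},\qquad b_{k,l}=c^k\sum_{j=0}^k\binom kj\theta^j\binom{2k-j}{k-l}.\tag{6.3}
$$

### 6.2. Mean function

At $w=\pm c^{-1/2}$ we have $x=(1\pm\sqrt c)^2$. Adding the two values of $x^k$ and using the symmetry in (6.3), we obtain

$$
\frac14\bigl[(1-\sqrt c)^{2k}+(1+\sqrt c)^{2k}\bigr]=\frac12b_{k,0}+c\,b_{k,2}+\sum_{l\ge4\text{ even}}c^{l/2}b_{k,l}.
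$$

Insert this in (6.2) and multiply by $(n/d)^k$. This factor changes the bounded terms by $o(1)$, so

$$
\mathbb E\operatorname{tr}S_n^k=\frac{n^k}{d^{k-1}}\,\frac{b_{k,1}(y)}k-\frac12b_{k,0}-2c\,b_{k,2}+\frac14\bigl[(1-\sqrt c)^{2k}+(1+\sqrt c)^{2k}\bigr]+o(1).
$$

This is (1.3), term by term. Indeed, the definition of $b_{k,l}$ gives

$$
\frac{b_{k,1}(y)}k=\frac1k\sum_{j=0}^{k-1}\binom kj\binom k{j+1}y^j=\sum_{j=0}^{k-1}\frac1{j+1}\binom kj\binom{k-1}jy^j,
\qquad b_{k,0}=\sum_{j=0}^k\binom kj^2c^j .
$$

For the term $-2c\,b_{k,2}$, use (6.3) and Pascal's rule

$$
-\binom{2k-j}{k-2}=\binom{2k-j}{k-1}-\binom{2k+1-j}{k-1}.
$$

### 6.3. Covariance function

By (6.1) and the symmetry in (6.3),

$$
\operatorname{Cov}(G_{k_1},G_{k_2})=2\sum_{l\ge2}l\,c^lb_{k_1,l}b_{k_2,l}=2R-2c\,b_{k_1,1}b_{k_2,1},
$$

where

$$
R=\sum_{l\ge1}l\,\bigl([w^{-l}]x^{k_1}\bigr)\bigl([w^l]x^{k_2}\bigr).
$$

By (6.3), $-2c\,b_{k_1,1}b_{k_2,1}$ is the second term of (1.2).

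To identify $2R$, let $f$ be the principal part of $x^{k_1}$ at $w=0$. Then $R$ is the residue at $0$ of the differential $f\,\mathrm d(x^{k_2})$. We compute this residue in the local coordinate $v=cw/(1+cw)$.

Since $1/v=1+1/(cw)$, the function $f$ is a polynomial in $1/v$. As $x^{k_1}-f$ is holomorphic at $0$, it follows that $f$ is also the principal part of $x^{k_1}$ in $v$, up to an additive constant. The constant has no effect, because $\mathrm d(x^{k_2})$ has zero residue. Therefore

$$
R=\sum_{l\ge1}l\,\bigl([v^{-l}]x^{k_1}\bigr)\bigl([v^l]x^{k_2}\bigr).\tag{6.4}
$$

In the new coordinate, $x=c(\theta+1/v)/(1-v)$. The binomial series gives, for $m\in\mathbb Z$,

$$
[v^m]x^k=c^k\sum_{j=0}^{\min(k,\,k+m)}\binom kj\theta^j\binom{2k-1-j+m}{k-1}.
$$

Substitute this in (6.4), with $(k,m)=(k_1,-l)$ and $(k,m)=(k_2,l)$. The indices range over $0\le j_1\le k_1-1$, $1\le l\le k_1-j_1$ and $0\le j_2\le k_2$, and $2R$ is exactly the first term of (1.2). Theorem 1.1 is proved. $\square$
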